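\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Conjecture}[Lemma]{Conjecture}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Non-periodic $N$-continued fractions of quadratic irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lagrange, the continued fraction of a real quadratic irrational is eventually periodic. Anselm and Weintraub have conjectured that this becomes false when the numerators $1$ in the continued fraction algorithm are replaced by an integer $N\ge 2$. In this paper we prove their conjecture whenever no prime divisor of $N$ splits in $\QQ(\sqrt{-N})$. This includes all square-free $N\ge 2$, and about $88$ percent of all $N$. We first give explicit non-periodic numbers, such as $(4+\sqrt{34})/3$ for $N=2$ and $(36+\sqrt{2022})/11$ for $N=6$. We then show that for each $N$ as above, all but finitely many of the real quadratic fields in which $-N$ is a norm contain infinitely many non-periodic numbers with pairwise different tails.
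\end{abstract}

\maketitle

\section{Introduction}

An $N$-continued fraction is an expression
\[
a_0+\cfrac{N}{a_1+\cfrac{N}{a_2+\cfrac{N}{a_3+\cdots}}}
\]
with a fixed positive integer $N$ and integer digits $a_i$. Such expansions were studied by Burger, Gell-Redman, Kravitz, Walton and Yates \cite{BGKWY08} and by Anselm and Weintraub \cite{AW11}. They have since been taken up in ergodic theory \cite{DKW13} and in combinatorics on words \cite{LRT22}.

For $N\ge 2$ a real number has many expansions of this form. The direct analogue of the classical continued fraction is the one in which each digit is as large as possible, called the best or the greedy expansion. For an irrational number $x$ its digits are
\[
a_n=\lfloor T^n(x)\rfloor,\qquad\text{where}\quad T(x)=\frac{N}{x-\lfloor x\rfloor}.
\]
We refer to it as \emph{the} $N$-continued fraction of $x$, and we call $x$ \emph{non-periodic} if the sequence $(a_n)$ is not eventually periodic.

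For $N=1$, Lagrange's theorem says that no quadratic irrational is non-periodic. Computations led Anselm and Weintraub to expect a different behaviour for all other numerators.

\begin{Conjecture}[\cite{AW11}]\label{conj:AW}
For $N\ge 2$ there are real quadratic irrationals whose $N$-continued fraction is not eventually periodic.
\end{Conjecture}

The following results are known for related expansions.
\begin{enumerate}
\item For every real quadratic irrational there are infinitely many $N$ for which it has some expansion with numerator $N$ and period length one (see \cite{BGKWY08}).
\item Kraaikamp and Langeveld \cite{KL23} consider the $(N,\alpha)$-expansions, which come from non-greedy algorithms with finitely many digits. For those parameters for which all digits are coprime to $N$, they prove that certain quadratic irrationals do not have a periodic expansion.
\end{enumerate}
The second result is the closest to Conjecture \ref{conj:AW}. It does not apply to the greedy algorithm, in which every integer $\ge N$ can occur as a digit. We are not aware of a published proof of the conjecture for any value of $N$. The difficulty is that the discriminant of $T^n(x)$ can both grow and shrink, depending on divisibility properties of digits which one cannot predict. The arguments in this paper use no information on these digits.

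Let us call an integer $N\ge 2$ \emph{admissible} if no prime divisor of $N$ splits in the imaginary quadratic field $\QQ(\sqrt{-N})$. A prime dividing $N$ to an odd power ramifies in this field, so every square-free $N\ge 2$ is admissible.

Our first main result provides explicit non-periodic numbers. Its proof is given in Section \ref{sec:norm}.

\begin{Theorem}[Theorem \ref{thm:explicit}]\label{thm:intro1}
Let $N$ be admissible and neither a square nor three times a square. Let $u,v$ be positive integers such that $u$ is odd, $2Nv>(N-1)u$, and $q=u^2+Nv^2$ is a prime with $q\equiv 1\pmod 8$ and $\leg{u}{q}=-1$. Then the $N$-continued fraction of
\[
\frac{Nv+\sqrt{Nq}}{u}
\]
is not eventually periodic.
\end{Theorem}

Our second main result covers all admissible numerators and allows us to prescribe the quadratic field. We say that $x$ and $y$ have \emph{different tails} if $T^m(x)\ne T^n(y)$ for all $m,n\ge 0$.

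\begin{Theorem}[Theorem \ref{thm:fields}]\label{thm:intro2}
Let $N$ be admissible. Let $F$ be a real quadratic field which contains an element of norm $-N$ and in which some prime not dividing $2N$ ramifies. Then $F$ contains infinitely many non-periodic irrationals with pairwise different tails.
\end{Theorem}

For each $N$ there are infinitely many such fields, and the condition on ramification excludes only finitely many fields. Hence we obtain:

\begin{Corollary}[Corollary \ref{cor:AW}]
Conjecture \ref{conj:AW} holds for every admissible $N$, in particular for every square-free $N\ge 2$.
\end{Corollary}

The admissible integers have density about $0.88$. Our method does not decide the conjecture for the other values $N=18,25,28,45,60,\ldots$; see Remark \ref{rem:final}.

The proofs rest on a parity argument. On reduced numbers the map $T$ is a product of two involutions, so a periodic orbit which passes through one symmetric point has a second centre of symmetry. This principle is classical. It underlies Legendre's use of the middle of a period to write a prime as a sum of two squares, it is related to Zagier's proof \cite{Za90} of the two squares theorem, and it is a standard tool for reversible dynamical systems \cite{LR98}. In our situation there are two kinds of symmetric points. We exclude the first kind by one of Gauss's genus characters. The second kind is parametrized by elements of $\QQ(\sqrt{-N})$; admissibility makes their number finite, and we arrange for this number to be odd.

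\section{Reduced numbers and two involutions}\label{sec:reduced}

In this section we describe the symmetry of the algorithm and derive a criterion for non-periodicity. Throughout the paper $N\ge 2$ is a fixed integer. All quadratic irrationals are real, and $x'$ denotes the conjugate of $x$. The trace of $x$ is $x+x'$ and its norm is $xx'$.

\begin{Lemma}\label{lem:orbit}
An irrational number $x$ is non-periodic if and only if $\{T^n(x)\mid n\ge 0\}$ is infinite.
\end{Lemma}

\begin{proof}
It suffices to show that an irrational number is determined by its digits. If $x$ and $y$ have the same integer part $a$, then
\[
|T(x)-T(y)|=\frac{N|x-y|}{(x-a)(y-a)}\ge N|x-y|.
\]
So if all their digits agree, then $N^n|x-y|\le |T^n(x)-T^n(y)|<1$ for all $n$, and $x=y$.
\end{proof}

The following analogue of the classical notion of a reduced quadratic irrational is due to Anselm and Weintraub \cite{AW11}, who used it to study purely periodic expansions and their reversals.

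\begin{Definition}
A quadratic irrational $x$ is \emph{reduced} if $x>N$ and $-1<x'<0$. We write $\cR$ for the set of reduced numbers, and for $x\in\cR$ we put
\[
R(x)=-\frac{N}{x'},\qquad S(x)=\lfloor x\rfloor-x'.
\]
\end{Definition}

\begin{Lemma}\label{lem:invol}
The maps $R$ and $S$ are involutions of $\cR$, and $T=RS$ on $\cR$. In particular, $T$ restricts to a bijection of $\cR$ satisfying $RTR=T^{-1}$.
\end{Lemma}

\begin{proof}
Let $x\in\cR$ and $a=\lfloor x\rfloor\ge N$. Then $R(x)>N$, and its conjugate $-N/x$ lies in $(-1,0)$. Thus $R(x)\in\cR$ and $R(R(x))=x$. Next, $S(x)$ lies in $(a,a+1)$, and its conjugate $a-x$ lies in $(-1,0)$. Thus $S(x)\in\cR$ and $S(S(x))=a-(a-x)=x$. Finally $R(S(x))=-N/(a-x)=T(x)$, and hence $RTR=SR=T^{-1}$.
\end{proof}

Note that the fixed points of $R$ are the reduced numbers of norm $-N$, and that the trace of a fixed point of $S$ is an integer.

\begin{Proposition}\label{prop:parity}
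Let $\cX\subseteq\cR$ be a subset with the following properties.
\begin{enumerate}
\item[(i)] $T(\cX)\subseteq\cX$.
\item[(ii)] No element of $\cX$ has trace in $\ZZ$.
\item[(iii)] The number of elements of $\cX$ of norm $-N$ is finite and odd.
\end{enumerate}
Then at least one of the elements of $\cX$ of norm $-N$ is non-periodic.
\end{Proposition}

\begin{proof}
Let $x\in\cX$ be a fixed point of $R$ with finite orbit. Since $T$ is a bijection of $\cR$, this orbit is a cycle, say of length $n$, and it lies in $\cX$ by (i). Lemma \ref{lem:invol} gives
\begin{equation}\label{eq:mirror}
R(T^i(x))=T^{-i}(x)\qquad\text{for all } i\in\ZZ.
\end{equation}
If $n=2m+1$ were odd, then $y=T^m(x)$ would satisfy
\[
S(y)=R(T(y))=T^{-m-1}(x)=y,
\]
contradicting (ii). So $n$ is even. By \eqref{eq:mirror}, the number $T^i(x)$ is fixed by $R$ if and only if $n$ divides $2i$. Hence the cycle contains exactly two elements of norm $-N$.

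If all elements of $\cX$ of norm $-N$ had finite orbits, their number would therefore be even. The claim now follows from (iii) and Lemma \ref{lem:orbit}.
\end{proof}

\section{Discriminants and genus characters}\label{sec:genus}

The purpose of this section is to construct sets with the properties (i) and (ii) of Proposition \ref{prop:parity}.

For a quadratic irrational $x$ let
\[
f_x(X,Y)=aX^2+bXY+cY^2
\]
be the unique form with coprime integer coefficients such that $a>0$ and $f_x(x,1)=0$. We write $\Delta(x)=b^2-4ac$ for its discriminant. If $q$ is an odd prime dividing $\Delta(x)$, then modulo $q$ the form $f_x$ is a non-zero constant times the square of a non-zero linear form. Thus all values of $f_x$ on $\ZZ^2$ which are prime to $q$ have the same Legendre symbol modulo $q$. We denote this symbol by $\chi_q(x)$. It is one of the genus characters of $f_x$; see \cite[\S 3]{Cox}.

Let $U=\ZZ[1/N]^\times$ be the group generated by $-1$ and the prime divisors of $N$, and let $U^2=\{s^2\mid s\in U\}$.

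\begin{Definition}\label{def:sep}
Let $\Delta$ be a positive integer which is not a square. An odd prime $q$ is \emph{separating} for $\Delta$ if $q$ divides $\Delta$ but not $N$, and if $-1$ and all prime divisors of $N\Delta$ other than $q$ are squares modulo $q$. In this case we put
\[
\cX(\Delta,q)=\{x\in\cR\mid \Delta(x)\in\Delta U^2 \text{ and } \chi_q(x)=-1\}.
\]
\end{Definition}

The condition $\Delta(x)\in\Delta U^2$ implies that $q$ divides $\Delta(x)$, so $\chi_q(x)$ is defined.

\begin{Lemma}\label{lem:genus}
Let $q$ be separating for $\Delta$. Then the following hold.
\begin{enumerate}
\item[(a)] The set $\cX(\Delta,q)$ is mapped into itself by $T$.
\item[(b)] No element of $\cX(\Delta,q)$ has trace in $\ZZ$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $x\in\cX(\Delta,q)$, $k=\lfloor x\rfloor$ and $y=T(x)$. Then $y$ is reduced by Lemma \ref{lem:invol}. Since $x=(ky+N)/y$, the form $f_x(kX+NY,X)$ vanishes at $(y,1)$. Hence
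\begin{equation}\label{eq:subst}
f_x(kX+NY,X)=e\,f_y(X,Y)
\end{equation}
for a non-zero integer $e$. The substitution has determinant $-N$. For a prime $p\nmid N$ it is invertible modulo $p$, so the left hand side is non-zero modulo $p$. This shows that $e\in U$. Comparing discriminants we get $\Delta(y)=(N/e)^2\Delta(x)\in\Delta U^2$. Moreover $e$ is a non-zero square modulo $q$, so \eqref{eq:subst} gives $\chi_q(y)=\chi_q(x)=-1$.
\smallskip

\noindent
(b) Suppose that $\Delta(x)\in\Delta U^2$ and that $x$ has trace $k\in\ZZ$. Then $f_x=aX^2-akXY+cY^2$ and
\[
\Delta(x)=am,\qquad\text{where } m=ak^2-4c.
\]
Every prime divisor of $\Delta(x)$ divides $N\Delta$. So every divisor of $\Delta(x)$ which is prime to $q$ is a square modulo $q$. If $q\nmid a$, it follows that $\chi_q(x)=\leg{a}{q}=1$. If $q\mid a$, then $q\nmid c$ because the coefficients of $f_x$ are coprime. In this case $m\equiv-4c\pmod q$ is prime to $q$, and
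\[
\chi_q(x)=\leg{c}{q}=\leg{-m}{q}=1.
\]
In both cases $x\notin\cX(\Delta,q)$.
\end{proof}

\section{Quadratic irrationals of norm $-N$}\label{sec:norm}

We now turn to property (iii) of Proposition \ref{prop:parity}. We parametrize the numbers of norm $-N$ by elements of an imaginary quadratic order, and deduce Theorem \ref{thm:intro1}.

Let $\delta=i\sqrt{N}\in\mathbb{C}$, let $K=\QQ(\delta)$ with ring of integers $\cO_K$, and let
\[
\cO=\ZZ+2\delta\ZZ.
\]
This order has discriminant $-16N$, so its index in $\cO_K$ divides $4N$. An element $z=P+2Q\delta$ of $\cO$ is called \emph{primitive} if $\gcd(P,Q)=1$. Its norm is $|z|^2=P^2+4NQ^2$.

\begin{Definition}
For a positive integer $\Delta$ which is not a square, let $Z(\Delta)$ be the set of primitive elements $z\in\cO$ with $|z|^2\in\Delta U^2$, where $z$ and $-z$ are identified.
\end{Definition}

The set $Z(\Delta)$ is stable under complex conjugation. Each of its elements has a well-defined argument in $\RR/\pi\ZZ$. Different elements have different arguments because they are primitive, and the argument $0$ does not occur because $\Delta$ is not a square. We define the angle $\omega\in(0,\pi/2)$ by
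\begin{equation}\label{eq:omega}
\cos\omega=\frac{N-1}{N+1},\qquad\text{or equivalently}\qquad \cot\omega=\frac{N-1}{2\sqrt N}.
\end{equation}

\begin{Lemma}\label{lem:param}
Write the elements of $Z(\Delta)$ as $z=P+2Q\delta$ with $Q>0$. Then
\[
z\longmapsto x_z=\frac{P+|z|}{2Q}
\]
induces a bijection from the set of $z\in Z(\Delta)$ with $\arg z\in(0,\omega)$ to the set of reduced numbers $x$ of norm $-N$ with $\Delta(x)\in\Delta U^2$. If $q$ is separating for $\Delta$, then $\chi_q(x_z)=\leg{Q}{q}$.
\end{Lemma}

\begin{proof}
A positive quadratic irrational $x$ of norm $-N$ is determined by its trace. Write this trace as $P/Q$ in lowest terms with $Q>0$, and put $z=P+2Q\delta$. Then
\[
f_x=QX^2-PXY-NQY^2,\qquad \Delta(x)=|z|^2,\qquad x=x_z.
\]
Conversely, every primitive $z$ with $Q>0$ whose norm is not a square arises in this way. Since $x'=-N/x$, the number $x$ is reduced if and only if $x>N$. As $x-N/x$ is increasing for $x>0$, this is equivalent to $P/Q>N-1$. Now $\cot(\arg z)=P/(2Q\sqrt N)$, so by \eqref{eq:omega} the last condition means that $\arg z\in(0,\omega)$.

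Finally, a separating prime $q$ divides $P^2+4NQ^2$, and hence it does not divide $Q=f_x(1,0)$. This gives the formula for $\chi_q$.
\end{proof}

Admissibility enters through the next observation.

\begin{Lemma}\label{lem:finite}
Let $N$ be admissible.
\begin{enumerate}
\item[(a)] An element of $\cO_K[1/N]$ whose norm is an integer lies in $\cO_K$.
\item[(b)] The set $Z(\Delta)$ is finite for every $\Delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $w\ne0$ be such an element and let $p$ be a prime dividing $N$. There is only one prime ideal of $\cO_K$ above $p$. The valuation of $w$ at this ideal is therefore a positive multiple of the $p$-adic valuation of $|w|^2$, and so it is non-negative. At all other prime ideals $w$ is integral by assumption.
\smallskip

\noindent
(b) If $z\in Z(\Delta)$ has norm $\Delta s^2$ with $s\in U$, then by (a) the number $z/s$ is an element of $\cO_K$ of norm $\Delta$. The lattice $\cO_K\subseteq\mathbb{C}$ has only finitely many such elements, and $z/s$ determines the argument of $z$.
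\end{proof}

We are now ready for the first main result.

\begin{Theorem}\label{thm:explicit}
Let $N$ be admissible and neither a square nor three times a square. Let $u,v$ be positive integers such that $u$ is odd, $2Nv>(N-1)u$, and $q=u^2+Nv^2$ is a prime with $q\equiv 1\pmod 8$ and $\leg{u}{q}=-1$. Then $(Nv+\sqrt{Nq})/u$ is non-periodic.
\end{Theorem}

\begin{proof}
Since $q>N$ and $q>u$, the prime $q$ does not divide $N$, and $\gcd(u,2Nv)=1$. So
\[
z=2Nv+2u\delta=2\delta(u-v\delta)
\]
is a primitive element of $\cO$. Its norm $\Delta=4Nq$ is not a square, and $x_z=(Nv+\sqrt{Nq})/u$.

We check that $q$ is separating for $\Delta$. The numbers $-1$ and $2$ are squares modulo $q$ because $q\equiv1\pmod 8$. If $p$ is an odd prime dividing $N$, then $q\equiv u^2\pmod p$, so $p$ is a square modulo $q$ by quadratic reciprocity.

Next we determine $Z(\Delta)$. Let $w=P+2Q\delta\in Z(\Delta)$, say $P^2+4NQ^2=4Nqs^2$ with $s\in U$. If $N$ is odd, this equation shows that $P$ is even. If $N$ is even, then $2\in U$. In both cases $w_1=w/(2s)$ lies in $\cO_K[1/N]$. It has norm $Nq$, so $w_1\in\cO_K$ by Lemma \ref{lem:finite}\,(a). As no prime divisor of $N$ splits, the only ideal of $\cO_K$ of norm $N$ is $(\delta)$. The ideals of norm $q$ are $(u+v\delta)$ and $(u-v\delta)$. By assumption $K$ is neither $\QQ(i)$ nor $\QQ(\sqrt{-3})$, so $\cO_K^\times=\{\pm1\}$. It follows that $w_1=\pm\delta(u\pm v\delta)$, and therefore
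\[
Z(\Delta)=\{z,\overline z\}.
\]

The inequality $2Nv>(N-1)u$ says that $\arg z\in(0,\omega)$. Then $\arg\overline z\in(\pi-\omega,\pi)$, which is disjoint from $(0,\omega)$. Moreover $\chi_q(x_z)=\leg{u}{q}=-1$. By Lemma \ref{lem:param}, the number $x_z$ is thus the only element of $\cX(\Delta,q)$ of norm $-N$. It is non-periodic by Lemma \ref{lem:genus} and Proposition \ref{prop:parity}.
\end{proof}

\begin{Example}
Figure \ref{fig:examples} lists some numbers to which the theorem applies. For $N=2$ the orbit of $(4+\sqrt{34})/3$ begins with
\[
\frac{4+\sqrt{34}}{3},\quad \frac{10+2\sqrt{34}}{3},\quad \frac{22+4\sqrt{34}}{5},\quad
\frac{46+8\sqrt{34}}{3},\quad \frac{11+2\sqrt{34}}{10},\quad \frac{36+8\sqrt{34}}{11},
\]
and the corresponding digits are $3,7,9,30,2,7$. The character $\chi_{17}$ takes the value $-1$ along the whole orbit. So the orbit never reaches a number of integral trace, and there is no second reduced number of norm $-2$ for it to reach.
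\end{Example}

\begin{figure}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc|l}
$N$ & $u$ & $v$ & $q$ & non-periodic number\\
\hline
$2$ & $3$ & $2$ & $17$ & $(4+\sqrt{34})/3$\\
$5$ & $3$ & $4$ & $89$ & $(20+\sqrt{445})/3$\\
$6$ & $11$ & $6$ & $337$ & $(36+\sqrt{2022})/11$\\
$7$ & $5$ & $4$ & $137$ & $(28+\sqrt{959})/5$\\
$10$ & $7$ & $6$ & $409$ & $(60+\sqrt{4090})/7$\\
$14$ & $3$ & $4$ & $233$ & $(56+\sqrt{3262})/3$
\end{tabular}
\caption{Quadratic irrationals with non-periodic $N$-continued fraction}
\label{fig:examples}
\end{figure}

\section{Non-periodic numbers in a given quadratic field}\label{sec:fields}

In this section we prove Theorem \ref{thm:intro2}. We start from any non-empty set $Z(\Delta_0)$ and multiply it by the square of a prime element of $\cO_K$. This does not change the real quadratic field. Congruence conditions on the prime element will control the genus character, and its argument will control the parity.

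We use two classical theorems on the imaginary quadratic field $K$.
\begin{enumerate}
\item[(H)] Let $m$ be a positive integer, let $\beta\in\cO_K$ be prime to $m$, and let $I$ be a non-empty open interval. Then there are infinitely many $\lambda\in\cO_K$ such that $\lambda\equiv\beta\pmod{m\cO_K}$, $\arg\lambda\in I+2\pi\ZZ$, and $|\lambda|^2$ is a prime number. This is a case of Hecke's equidistribution theorem \cite{He20}.
\item[(Q)] For $w,\lambda\in K^\times$ the product of the quadratic Hilbert symbols $(w,\lambda)_{\mathfrak p}$ over all prime ideals $\mathfrak p$ of $\cO_K$ equals $1$. This is Hilbert's reciprocity law \cite[Chapter VI, \S 8]{Neukirch}; the infinite place is complex and does not contribute.
\end{enumerate}

We deal with the parity first.

\begin{Lemma}\label{lem:rotate}
Suppose that $Z(\Delta_0)$ is finite and non-empty. Then there is a non-empty open interval $J$ such that for every $\theta\in J$ the number of $z\in Z(\Delta_0)$ with
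\[
\arg z+\theta\in(-\omega,\omega)\pmod{\pi}
\]
is odd.
\end{Lemma}

\begin{proof}
Let $\Theta\subseteq\RR/\pi\ZZ$ be the set of arguments of the elements of $Z(\Delta_0)$. As a function of $\theta$, the number in question is locally constant outside the finite sets $-\omega-\Theta$ and $\omega-\Theta$. When $\theta$ increases through a point of the first set, one argument enters the interval, and at a point of the second set one argument leaves it. If some point lies in exactly one of the two sets, then the parity changes there and we are done. So assume that the two sets are equal, that is,
\begin{equation}\label{eq:invariant}
\Theta+2\omega=\Theta.
\end{equation}
Then $\omega$ is a rational multiple of $\pi$, so $2\cos\omega$ is an algebraic integer. By \eqref{eq:omega} it is also a rational number in $(0,2)$. Hence it equals $1$, which means that $N=3$ and $\omega=\pi/3$.

For $N=3$ we have $\cO_K=\ZZ+\zeta\ZZ$ and $\cO=\ZZ+4\zeta\ZZ$, where $\zeta=e^{2\pi i/3}$. Choose $w=a+b\zeta$ with coprime integers $a,b$ and $\arg w\in\Theta$. By \eqref{eq:invariant} the set $Z(\Delta_0)$ contains the three elements $k_j\zeta^jw$ for $j=0,1,2$, where $k_j$ is the least positive integer with $k_j\zeta^jw\in\cO$. The coefficients of $\zeta$ in $w$, $\zeta w$, $\zeta^2w$ are $b$, $a-b$, $-a$, and exactly one of them is even. So two of the $k_j$ are equal to $4$, and the third is $1$ or $2$. Thus $Z(\Delta_0)$ contains two elements whose norms have quotient $4$ or $16$. This is impossible, because $U^2$ consists of the powers of $9$.
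\end{proof}

The next lemma describes the effect of multiplying by the square of a prime element.

\begin{Lemma}\label{lem:twist}
Let $\Delta_0$ be a positive integer and let $r\nmid 2N$ be a prime such that $\Delta_0=r^e\Delta_1$ with $e$ odd and $r\nmid\Delta_1$. Put $M=8N\Delta_1$, and let $g\in\ZZ$ be a quadratic non-residue modulo $r$. Suppose that $\lambda\in\cO_K$ satisfies
\begin{equation}\label{eq:cong}
\lambda\equiv1\pmod{M\cO_K},\qquad \lambda\equiv g\pmod{r\cO_K},
\end{equation}
and that $q=|\lambda|^2$ is a prime. Then the following hold for $\Delta=\Delta_0q^2$.
\begin{enumerate}
\item[(a)] The prime $q$ does not divide $2N\Delta_0$ and is separating for $\Delta$.
\item[(b)] The set $Z(\Delta)$ is the disjoint union of $Z(\Delta_0)\lambda^2$ and $Z(\Delta_0)\overline\lambda{}^2$.
\item[(c)] Every $P+2Q\delta\in Z(\Delta)$ satisfies $\leg{Q}{q}=-1$.
\end{enumerate}
\end{Lemma}

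\begin{proof}
(a) By \eqref{eq:cong} we have $q\equiv1\pmod M$ and $q\equiv g^2\pmod r$. So $q\equiv1\pmod 8$, and $q$ is a non-zero square modulo every odd prime dividing $N\Delta_0$. The assertion follows by quadratic reciprocity.
\smallskip

\noindent
(b) The index of $\cO$ in $\cO_K$ divides $M$. Hence $\lambda,\overline\lambda\in\cO$, and the index is prime to $q$. The latter implies that
\begin{equation}\label{eq:order}
\cO_K\cap q^{-k}\cO=\cO\qquad\text{for all } k\ge0.
\end{equation}
Since $q\nmid2N$, the prime ideals $(\lambda)$ and $(\overline\lambda)$ of $\cO_K$ are different.

Let $z_0\in Z(\Delta_0)$. Its norm is prime to $q$. Suppose that $z_0\lambda^2\in p\cO$ for some prime number $p$. Multiplying by $\overline\lambda{}^2$ gives $q^2z_0\in p\cO$, so $p=q$ because $z_0$ is primitive. But $\overline\lambda$ does not divide $z_0\lambda^2$, a contradiction. Thus $z_0\lambda^2$ is primitive and lies in $Z(\Delta)$. The same holds for $z_0\overline\lambda{}^2$. The two resulting subsets of $Z(\Delta)$ are disjoint, since only the elements of the first are divisible by $\lambda$.

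Conversely, let $z\in Z(\Delta)$. Its norm is divisible by $q^2$, so $z$ is divisible in $\cO_K$ by one of $\lambda^2$, $\overline\lambda{}^2$ and $q$. The last case is excluded by \eqref{eq:order}, as $z$ is primitive. By symmetry we may assume that $z=z_0\lambda^2$ with $z_0\in\cO_K$. Then $q^2z_0=z\overline\lambda{}^2\in\cO$, so $z_0\in\cO$ by \eqref{eq:order}. It is primitive because $z$ is, and hence $z_0\in Z(\Delta_0)$.
\smallskip

\noindent
(c) Changing the sign of $Q$ does not affect the assertion, since $q\equiv1\pmod4$. So by (b) we may assume that $z=P+2Q\delta$ equals $z_0\lambda^2$ with $z_0\in Z(\Delta_0)$. Put $w=\delta\overline{z_0}$. From $\delta(\overline z-z)=4NQ$ we obtain
\[
4NQ\equiv w\overline\lambda{}^2\pmod{\lambda}.
\]
The residue field of $(\lambda)$ is $\ZZ/q\ZZ$, and $4N$ is a non-zero square in it by (a). So we have to show that $w$ is not a square modulo $\lambda$. As $w$ is prime to $q$, this is equivalent to $(w,\lambda)_{(\lambda)}=-1$.

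We compute the Hilbert symbols at all other prime ideals $\mathfrak p$. Note that the norm of $w$ lies in $N\Delta_0U^2$, so all its prime divisors divide $Mr$.
\begin{itemize}
\item If $\mathfrak p$ divides $M$, then $\lambda$ is a square in the completion $K_{\mathfrak p}$, by \eqref{eq:cong} and Hensel's lemma (for $\mathfrak p\mid 2$ we use that $8$ divides $M$). So the symbol is $1$.
\item If $\mathfrak p$ does not divide $Mr\lambda$, then $\mathfrak p\nmid 2$ and both $w$ and $\lambda$ are units at $\mathfrak p$. Again the symbol is $1$.
\item Let $\mathfrak p$ divide $r$, with residue degree $f_{\mathfrak p}$ and valuation $v_{\mathfrak p}$. The quadratic character of $\lambda\equiv g$ in the residue field is $(-1)^{f_{\mathfrak p}}$. So the symbol is $(-1)^{f_{\mathfrak p}v_{\mathfrak p}(w)}$.
\end{itemize}
The sum of the numbers $f_{\mathfrak p}v_{\mathfrak p}(w)$ over all $\mathfrak p\mid r$ is the exponent of $r$ in the norm of $w$, which is the odd number $e$. Hence (Q) yields $(w,\lambda)_{(\lambda)}=-1$.
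\end{proof}

Combining the two lemmas gives our second main result.

\begin{Theorem}\label{thm:fields}
Let $N$ be admissible. Let $F$ be a real quadratic field which contains an element of norm $-N$ and in which some prime $r\nmid 2N$ ramifies. Then $F$ contains infinitely many non-periodic irrationals with pairwise different tails. They can be chosen to be reduced and of norm $-N$.
\end{Theorem}

\begin{proof}
Let $x_0\in F$ have norm $-N$; it is irrational because its norm is negative. Write its trace as $P_0/Q_0$ in lowest terms and put $\Delta_0=P_0^2+4NQ_0^2$. Then $F=\QQ(\sqrt{\Delta_0})$, so $r$ divides $\Delta_0$ to an odd power. The set $Z(\Delta_0)$ contains $P_0+2Q_0\delta$, and it is finite by Lemma \ref{lem:finite}. Let $J$ be an interval as in Lemma \ref{lem:rotate}.

Choose $M$ and $g$ as in Lemma \ref{lem:twist}. Since $M$ and $r$ are coprime, the conditions \eqref{eq:cong} describe an invertible residue class modulo $Mr$. By (H) there are infinitely many primes $q=|\lambda|^2$ such that $\lambda$ satisfies \eqref{eq:cong} and $2\arg\lambda\in J+\pi\ZZ$. Fix one of them and put $\Delta=\Delta_0q^2$.

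We count the elements of $Z(\Delta)$ with argument in $(0,\omega)$. Complex conjugation interchanges the two sets in Lemma \ref{lem:twist}\,(b), and the argument $0$ does not occur. So this number equals the number of elements of $Z(\Delta_0)\lambda^2$ with argument in $(-\omega,\omega)$, which is odd by the choice of $\lambda$. By Lemma \ref{lem:twist}\,(a) the set $\cX(\Delta,q)$ is defined. By Lemma \ref{lem:param} and Lemma \ref{lem:twist}\,(c), the elements just counted correspond bijectively to the elements of $\cX(\Delta,q)$ of norm $-N$. Lemma \ref{lem:genus} and Proposition \ref{prop:parity} now provide a non-periodic number $y_q\in\cX(\Delta,q)$ of norm $-N$.

Every number in the orbit of $y_q$ has discriminant in $\Delta_0q^2U^2$. In particular $y_q\in F$, and $q$ is the only prime divisor of these discriminants which does not divide $N\Delta_0$. Hence different primes $q$ give numbers with different tails.
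\end{proof}

\begin{Corollary}\label{cor:AW}
For every admissible $N$ there are infinitely many real quadratic fields which contain non-periodic irrationals. In particular, Conjecture \ref{conj:AW} holds for $N$.
\end{Corollary}

\begin{proof}
There are infinitely many primes $r\nmid2N$ such that $-N$ is a square modulo $r$. For such a prime choose $P\in\ZZ$ with $r\mid P^2+4N$. Since $r\nmid 2P$, we can achieve $r^2\nmid P^2+4N$ by replacing $P$ by $P+r$ if necessary. Then $r$ ramifies in the real quadratic field $F=\QQ(\sqrt{P^2+4N})$, and $(P+\sqrt{P^2+4N})/2$ has norm $-N$. So Theorem \ref{thm:fields} applies to $F$. Only finitely many primes ramify in a given field, hence infinitely many fields arise.
\end{proof}

\begin{Remark}\label{rem:final}
\begin{enumerate}
\item[(i)] An integer $N\ge2$ fails to be admissible if and only if $-N$ is a square in $\QQ_p$ for some prime $p\mid N$, and then $p^2\mid N$. For a fixed $p$ these integers have density $1/(2p(p+1))$ if $p$ is odd and $1/24$ if $p=2$. The conditions at different primes are independent and $\sum_p p^{-2}$ converges. So the admissible integers have density
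\[
\frac{23}{24}\prod_{p\text{ odd}}\left(1-\frac1{2p(p+1)}\right)\approx0.88.
\]
\item[(ii)] If a prime divisor of $N$ splits in $K$, then the ring $\cO_K[1/N]$ has infinitely many units of norm $1$. Lemma \ref{lem:finite} then fails, and with it the parity count. This is why our proof does not extend to the remaining values of $N$.
\item[(iii)] Square roots of integers have trace $0$, whereas our argument depends on avoiding numbers of integral trace. It therefore gives no information on the expansions of square roots, which are studied in detail in \cite{AW11}.
\end{enumerate}
\end{Remark}

\end{document}
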